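\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Superlinear problems without equilibria or global existence]{Periodic solutions of superlinear equations and planar Hamiltonian systems without equilibria or global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the time-periodic superlinear equation $\ddot x+g(t,x)=0$ has infinitely many periodic solutions whenever $g$ is continuous, locally Lipschitz in $x$, and lies for large $|x|$ between two positive multiples of a function of $x$ alone. Solutions may blow up, and we need no equilibrium, small parameter, symmetry or monotonicity. The same holds for Sturm--Liouville problems. These results follow from an intersection theorem for planar Hamiltonian systems, which also leads to a sharp growth condition for the existence of periodic solutions in the superquadratic case.
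\end{abstract}

\maketitle

\section{Introduction}

The periodic solutions of a time-periodic system are the fixed points of its \emph{Poincar\'e map}. To use this fact, one has to know where the map is defined. This is a real difficulty for the equation
\begin{equation}\label{eq}
\ddot x+g(t,x)=0,
\end{equation}
when $g$ is continuous, $T$-periodic in $t$, and
\begin{equation}\label{super}
\lim_{|x|\to+\infty}\frac{g(t,x)}{x}=+\infty,\quad\text{uniformly in $t$.}
\end{equation}
Indeed, Coffman and Ullrich \cite{CU} showed that a solution of $\ddot x+q(t)x^3=0$ may blow up although $q$ is continuous and positive. Unless some solution is known beforehand, it is not even clear that the Poincar\'e map of \eqref{eq} has a nonempty domain.

We study this question for the planar Hamiltonian system
\begin{equation}\label{HS}
\begin{cases}
\phantom{-}\dot x=\partial_yH(t,x,y),\\
-\dot y=\partial_xH(t,x,y).
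\end{cases}
\end{equation}
Section~\ref{s2} contains our hypotheses and some estimates on rotation. In Section~\ref{s3} we prove that, given times $a<b<c$, every component of the set of data at time $b$ which can be continued back to $a$ meets every component of the set of data which can be continued up to $c$. The idea is that otherwise an unbounded curve would pass between the two, and the flow would have to expel this curve to infinity in both time directions. At each scale, however, the winding of the curve delays its expulsion in at least one direction, and the delays have an infinite sum. In Section~\ref{s4} we deduce the existence of periodic solutions and of solutions to two-point problems.

Sections~\ref{s5} and~\ref{s6} are devoted to the two applications below. Here and in the sequel, $g$, $H$ and $\nabla_zH$ are continuous, and on compact sets $g$ is Lipschitz in $x$ and $\nabla_zH$ is Lipschitz in $z=(x,y)$.

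\begin{theorem}\label{T-scalar}
Let $g$ be $T$-periodic in $t$ and satisfy \eqref{super}. Assume that one of the following conditions holds for all $t,s$ and all large $|x|$:
\begin{enumerate}[label=$(G_{\arabic*})$]
\item $|g(t,x)|\le K|g(s,x)|$, for some constant $K$;
\item $c_1|x|^p\le |g(t,x)|\le c_2|x|^p(\log|x|)^2$, for some $p>1$ and $c_1,c_2>0$.
\end{enumerate}
Then \eqref{eq} has an unbounded sequence of $T$-periodic solutions. More precisely, there are a $T$-periodic solution $x_*$ and an integer $m_*$ such that, for all integers $k\ge1$ and $m\ge m_*k$, there are two $kT$-periodic solutions $x$ for which $x-x_*$ has exactly $2m$ zeros in $[0,kT[$, all simple.

Moreover, on any compact interval, every Sturm--Liouville problem for \eqref{eq}, homogeneous or not, has infinitely many solutions. This last statement does not require periodicity.
\end{theorem}

Condition $(G_1)$ covers every $g(t,x)=q(t)g_0(x)+e(t,x)$ with $q$ continuous and positive, $g_0$ superlinear and $e=o(g_0)$ uniformly in $t$. In particular, it covers all polynomials in $x$ of odd degree at least three with continuous periodic coefficients, the leading one being positive.

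\begin{theorem}\label{T-Ham}
Given $p>1$ and $\alpha\ge0$, consider the $T$-periodic Hamiltonians such that
\begin{equation}\label{growth}
\langle\nabla_zH(t,z),z\rangle\ge c_1|z|^{p+1},\qquad
|\nabla_zH(t,z)|\le c_2|z|^p(\log|z|)^\alpha,
\end{equation}
for some $c_1,c_2>0$, all $t$ and all large $|z|$. If $\alpha\le1$, then for each of them \eqref{HS} has an unbounded sequence of $T$-periodic solutions. If $\alpha>1$, there is a smooth one for which \eqref{HS} has no periodic solution of any period.
\end{theorem}

Let us compare these statements with earlier work. In the classical results of Fu\v c\'ik and Lovicar \cite{FL}, Struwe \cite{St}, Bahri and Berestycki \cite{BB}, and Ding and Zanolin \cite{DZ}, the leading term is autonomous and all solutions are global; see also \cite{Bo}. Jacobowitz \cite{Ja}, Hartman \cite{Ha}, and Fonda and Sfecci \cite{FS} treat a time-dependent leading term, but start from an equilibrium. Variational methods are available under additional structure, such as oddness or a Nehari-type condition; see, e.g., \cite{Ra,Ve}.

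The closest results are the following. Gidoni \cite{Gi}, and Cagnetta and Gidoni \cite{CG} for planar systems, find one periodic solution assuming that all solutions through the origin can be continued to $[0,T]$. In \cite[Remark~3]{Gi} it is asked for which nonlinearities such a condition holds, up to a change of variables, and it is suggested that the Hamiltonian structure might help. Feltrin, Fonda and Sfecci \cite{FFS}, whose paper is the starting point of ours, obtain any prescribed finite number of periodic solutions of $\ddot x+\lambda g(t,x)=0$ when $\lambda>0$ is small. Theorem~\ref{T-scalar} gives infinitely many for \emph{every} $\lambda>0$. The price is the Lipschitz condition and $(G_1)$ or $(G_2)$, which are not needed in \cite{FFS}.

\section{The partial Poincar\'e map for Hamiltonian systems}\label{s2}

We consider \eqref{HS} for $t$ in a compact interval $I$. In the clockwise polar coordinates $x=r\sin\theta$, $y=r\cos\theta$ we have
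\[
\dot\theta=\langle\nabla_zH(t,z),z\rangle/|z|^2 .
\]
The \emph{angle swept} by an arc is the increment of $\theta$ along it, and a \emph{turn} is a solution arc sweeping the angle $2\pi$. We write $B_R=\{|z|<R\}$. A \emph{star-shaped set} is a set $D=\{r\le\varrho(\theta)\}$, with $\varrho$ continuous, positive and $2\pi$-periodic, and $|D|$ is its area.

Our first hypothesis says that large solutions rotate fast.
\begin{enumerate}[label=$(H_1)$]
\item For every $\varepsilon>0$ there is a continuous $2\pi$-periodic function $\eta>0$, with $\int_0^{2\pi}d\theta/\eta(\theta)\le\varepsilon$, such that $\langle\nabla_zH(t,z),z\rangle\ge\eta(\theta)|z|^2$ for all $t\in I$ and all large $|z|$.
\end{enumerate}
The other two are required to hold for some $R_0$, so large that $\dot\theta>0$ outside $B_{R_0}$.
\begin{enumerate}[label=$(H_2)$]
\item For all $R\ge R_0$ and $M>0$ there is $R'>R$ such that every solution arc in $\{R\le|z|\le R'\}$ joining the two boundary circles, in either direction, sweeps an angle at least $M$.
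\end{enumerate}
\begin{enumerate}[label=$(H_3)$]
\item There are star-shaped sets $D_n$, with each ball contained in all but finitely many of them, and positive numbers $\omega_n,\tau_n$ such that:
\begin{enumerate}[label=(\roman*)]
\item $H\ge\omega_n|D_n|$ on $I\times\partial D_n$;
\item every turn lying outside $B_{R_0}$ and having an endpoint in $D_n$ lasts at least $\tau_n$;
\item $\omega_{n+1}\ge2\omega_n$ and $\sum_n\omega_n\tau_n=+\infty$.
\end{enumerate}
\end{enumerate}

\begin{remark}
One may think of $\omega_n$ and $1/\tau_n$ as a lower and an upper frequency at the scale of $D_n$. Thus $(H_3)$ asks that their ratio not decay too fast along some sequence of scales. Replacing $\tau_n$ by $\min\{\tau_n,1/\omega_n\}$, we may assume that $\tau_n\to0$.
\hfill$\lhd$
\end{remark}

\begin{remark}\label{reverse}
The map $(t,x,y)\mapsto(-t,-x,y)$ transforms \eqref{HS} into the system with Hamiltonian $H(-t,-x,y)$, and preserves $(H_1)$--$(H_3)$. Each statement about the future thus has a counterpart about the past, in which plane curves wind in the opposite sense.
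\hfill$\lhd$
\end{remark}

For $t_0\ne t_1$ in $I$, let $\UU(t_0,t_1)$ be the open set of the values at time $t_0$ of the solutions defined on the closed interval between $t_0$ and $t_1$. The flow is a homeomorphism of $\UU(t_0,t_1)$ onto $\UU(t_1,t_0)$. If $\bar z$ is one of these solutions, $\UU_{\bar z}(t_0,t_1)$ denotes the component of $\UU(t_0,t_1)$ containing $\bar z(t_0)$.

\begin{lemma}\label{jordan}
If a Jordan curve lies in $\UU(t_0,t_1)$, so does its interior. Hence the components of $\UU(t_0,t_1)$ are simply connected.
\end{lemma}

\begin{proof}
A solution starting inside the curve never meets the moving curve, whose winding number around it therefore remains nonzero. So the solution stays in a fixed ball, and can be continued to $t_1$.
\end{proof}

\subsection{Following a reference solution}\label{s21}

Let $\bar z$ be a solution on $[t_0,t_1]$ and put $\ell=\max|\bar z|$. Take a smooth function $\chi$ supported in $B_{\ell+2}$ and equal to $1$ on $B_{\ell+1}$. For $|v|\le\ell$, let $\psi_v$ be the time-one map of the Hamiltonian $\chi(z)(v_1y-v_2x)$. Then $\psi_0$ is the identity, $\psi_v(w)=w+v$ for $|w|\le1$, and $\psi_v(w)=w$ for $|w|\ge\ell+2$.

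The symplectic change of variables $z=\psi_{\bar z(t)}(w)$ leads to a Hamiltonian system with the same regularity, which we call the \emph{centered system}. It has an equilibrium at the origin and coincides with \eqref{HS} outside $B_{\ell+2}$. We normalize its Hamiltonian to vanish at the origin. Outside $B_{\ell+2}$, this Hamiltonian differs from $H$ by a continuous function of $t$.

We can also stop the motion near the origin. Choose a closed disc $\Delta\subset B_1$, centered at $0$, whose points can be continued from $t_0$ to $t_1$. All its images under the flow contain a small ball $B_{2\varepsilon}$. Multiply the centered Hamiltonian by a smooth function equal to $0$ on $B_\varepsilon$ and to $1$ outside $B_{2\varepsilon}$. The resulting system will be called the \emph{reduced system}. Solutions starting outside the interior of $\Delta$ are unaffected, so by Lemma~\ref{jordan} the centered and reduced systems have the same set $\UU(t_0,t_1)$.

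For both systems, the Lipschitz condition implies that $\dot\theta$ is bounded on bounded sets. Hence $\dot\theta$ is bounded below everywhere.

\begin{lemma}\label{proper}
For $\zeta\in\UU(t_0,t_1)\setminus\{\bar z(t_0)\}$, let $\Theta(\zeta)$ be the angle swept on $[t_0,t_1]$ by $z-\bar z$, where $z$ is the solution with $z(t_0)=\zeta$. Then $\Theta$ is continuous, it is bounded near $\bar z(t_0)$, and $\{\Theta\le M\}\cup\{\bar z(t_0)\}$ is compact for every $M$. The same holds for the centered and the reduced system, with $0$ in place of $\bar z$.
\end{lemma}

\begin{proof}
For the centered and reduced systems, only compactness needs a proof. Since $\dot\theta$ is bounded below, the solutions with $\Theta\le M$ sweep a uniformly bounded angle on every subinterval. By $(H_1)$, a turn outside a large ball takes an arbitrarily short time, so all these solutions visit a fixed ball. By $(H_2)$ they stay in a larger fixed ball, and we conclude by the Ascoli--Arzel\`a theorem.

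To return to \eqref{HS}, take the continuous determination of the angle between $w\neq0$ and $\psi_v(w)-v$ which vanishes for $v=0$. It is zero for $|w|\le1$ and less than $\pi/2$ in modulus for $|w|\ge\ell+2$, hence bounded. So the angles swept by $w$ and by $z-\bar z$ differ by a bounded amount.
\end{proof}

\subsection{From energy to rotation}

The next lemma is where the Hamiltonian structure enters our intersection theorem. Its proof adapts Chaperon's broken geodesics and the minimax construction of solutions to Hamilton--Jacobi equations due to Chaperon and Sikorav; see \cite{Ch,Ro}.

\begin{lemma}\label{twist}
Let $H$ vanish near $[t_0,t_1]\times\{0\}$, let $D$ be a star-shaped set, and let $H\ge h>0$ on $[t_0,t_1]\times\partial D$. Assume that every solution with $z(t_1)\in D\setminus\{0\}$ is defined on $[t_0,t_1]$ and sweeps there an angle at most $M$. Then
\[
(t_1-t_0)\,h\le\Bigl(\frac M{2\pi}+1\Bigr)|D|.
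\]
\end{lemma}

\begin{proof}
The solutions in question fill a compact set, so we may cut off $H$ and assume that it has compact support. Approximating $D$ from inside, we may also assume that $\varrho$ is smooth. In the canonical coordinates
\[
q=\frac{r^2}{\varrho(\theta)^2},\qquad p=\frac12\int_0^\theta\varrho(s)^2\,ds,
\]
the system reads $\dot p=\partial_qK$, $\dot q=-\partial_pK$, where $K(t,q,p)=H(t,z)$. Extend $K$ by zero for $q\le0$. Its gradient in $(q,p)$ is bounded and Lipschitz, and $K(t,1,p)\ge h$.

Fix $\kappa$ with $0<\kappa<(t_1-t_0)h$. Since $p$ increases by $|D|$ when $\theta$ increases by $2\pi$, it suffices to find a solution such that
\begin{equation}\label{chord}
p(t_0)=0,\qquad 0\le q(t_1)\le1,\qquad p(t_1)\ge\kappa .
\end{equation}

Let $\tau=(t_1-t_0)/N$ and $s_i=t_0+i\tau$. For $q\in[0,1]$ and $\xi=(p,v)\in\R^N\times\R^N$, put $q_i=q-\sum_{j>i}v_j$ and
\[
F(q,\xi)=\langle p,v\rangle+\tau\sum_{i=1}^NK(s_i,q_{i-1},p_i).
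\]
Setting $p_0=0$, at a critical point of $F(q,\cdot)$ we have
\[
q_i-q_{i-1}=-\tau\,\partial_pK(s_i,q_{i-1},p_i),\qquad
p_i-p_{i-1}=\tau\,\partial_qK(s_i,q_{i-1},p_i),
\]
and $\partial_qF=p_N$. We claim that, for some $q\in[0,1]$, there is a critical point with $\partial_qF\ge\kappa$. As $N\to\infty$, a subsequence of the corresponding polygonal lines then converges to a solution satisfying \eqref{chord}.

Suppose the claim is false. Notice that $\partial_qF$ is bounded, while $\nabla_\xi F$ is the sum of $(v,p)$ and a bounded map. Hence $|\nabla_\xi F|$ is bounded away from zero on the set $\{\partial_qF\ge\kappa\}$, and there is $A>0$ such that
\[
\partial_qF-A|\nabla_\xi F|^2\le\kappa\quad\text{on }[0,1]\times\R^{2N}.
\]
Let $\Phi$ be the flow of $d\xi/dq=-A\nabla_\xi F(q,\xi)$ from $q=0$ to $q=1$. Then
\begin{equation}\label{deform}
F(1,\Phi(\xi))\le F(0,\xi)+\kappa .
\end{equation}
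Moreover, $\Phi$ differs by a bounded map from a linear isomorphism $\Phi_0$ which does not increase the form $\langle p,v\rangle$.

For $\varepsilon>0$, let $E_\pm=\{v=\pm\varepsilon p\}$. The form is negative definite on $\Phi_0(E_-)$ and positive definite on $E_+$, so these subspaces are complementary. The map $E_-\to\R^{2N}/E_+$ induced by $\Phi$ is thus a bounded perturbation of an isomorphism, and Brouwer's theorem gives $\xi\in E_-$ with $\Phi(\xi)\in E_+$. On $E_\pm$ we have
\[
F(q,\cdot)=\pm\varepsilon|p|^2+\tau\sum_{i=1}^NK(s_i,q,p_i)+O(\varepsilon|p|).
\]
Therefore $F(0,\xi)\le C\varepsilon$ and $F(1,\Phi(\xi))\ge(t_1-t_0)h-C\varepsilon$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts \eqref{deform}.
\end{proof}

\section{An intersection theorem for domains of continuability}\label{s3}

We now state the central result of the paper. No relation is assumed between the two solutions which appear in it.

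\begin{theorem}\label{T-int}
Assume $(H_1)$--$(H_3)$, and let $a<b<c$ belong to $I$. If $z_-$ is a solution on $[a,b]$ and $z_+$ is a solution on $[b,c]$, then
\[
\UU_{z_-}(b,a)\cap\UU_{z_+}(b,c)\neq\emptyset .
\]
\end{theorem}

Any point of the intersection gives a solution on $[a,c]$. Since $I$ can be divided into finitely many intervals, each carrying a solution, induction yields the following.

\begin{corollary}\label{global}
Under $(H_1)$--$(H_3)$, system \eqref{HS} has a solution defined on the whole of $I$.
\end{corollary}

By an \emph{$R$-ray} we mean a continuous injective curve $\gamma\colon[0,+\infty[\,\to\R^2$ such that $|\gamma(0)|=R$, $|\gamma(s)|>R$ for $s>0$, and $|\gamma(s)|\to+\infty$. Let $\theta_\gamma(s)$ be the angle swept by $\gamma$ on $[0,s]$. Given $\Lambda>0$, we say that $\gamma$ is \emph{$\Lambda$-positive} if $\theta_\gamma$ either stays in $]-\Lambda,\Lambda[$ or first leaves this interval at $+\Lambda$. We define \emph{$\Lambda$-negative} rays in the same way, with $-\Lambda$ as the exit point. For each $\Lambda$, every ray has at least one of the two properties.

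\begin{proposition}\label{survive}
Assume $(H_1)$--$(H_3)$. Let $\bar z$ be a solution on $[b,c]$, let $R\ge R_0+\max|\bar z|+2$, and set $\Lambda_n=\delta\omega_n$, where $\delta>0$ is sufficiently small. Then there is $n_0$ such that, for every $N\ge n_0$, some compact set $\mathcal K_N\subset\UU_{\bar z}(b,c)$ meets every $R$-ray $\gamma$ satisfying
\begin{equation}\label{sum}
\sum_{\substack{n_0\le n\le N\\ \gamma\text{ is }\Lambda_n\text{-positive}}}\Lambda_n\tau_n\ge100\,(c-b).
\end{equation}
\end{proposition}

\begin{proof}
We work with the reduced system, lifted to the half-plane $\Pi=\{(\theta,r):r\ge0\}$. The points near $\partial\Pi$ are at rest. Let $C_0\ge0$ be such that every solution arc sweeps an angle at least $-C_0$.

\smallskip
\noindent\textbf{Step 1. The constants.}
Take $\delta<c-b$ so small that a solution meeting $\overline{B}_R$ at some time $s$ stays in $B_{R+1}$ on $[s-\delta,s+\delta]\cap[b,c]$, and sweeps less than $2\pi$ on each subinterval. Choose $n_0$ such that, for $n\ge n_0$,
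\[
\tau_n\le\delta,\qquad \Lambda_n\ge200+4C_0,
\]
and the reduced Hamiltonian is at least $\frac12\omega_n|D_n|$ on $[b,c]\times\partial D_n$. For these $n$ we have:
\begin{itemize}
\item[$(*)$] a solution which is in $D_n$ at time $t$ exists up to $t'=\min\{t+\tau_n,c\}$, and sweeps at most $2\pi$ on $[t,t']$.
\end{itemize}
If the solution meets $\overline B_R$ in that interval, this follows from the choice of $\delta$. Otherwise it solves \eqref{HS}, its angle is controlled by $(H_3)$(ii), and blow-up is then excluded by $(H_2)$.

Let $\mathcal K_N$ be the set of the points of $\UU_{\bar z}(b,c)\setminus B_R$ whose reduced solution sweeps at most $2\Lambda_N$ on $[b,c]$. It is compact by Lemma~\ref{proper}.

\smallskip
\noindent\textbf{Step 2. Pulling back the vertical lines.}
Let $\gamma$ satisfy \eqref{sum}, and measure the angles from the direction of $\gamma(0)$. Let $\Gamma\subset\Pi$ be the segment $\Gamma_0=\{0\}\times[0,R]$ followed by the lift of $\gamma$. After adding the point at infinity, $\Gamma$ and the half-line $\{\theta\ge0,\ r=0\}$ bound a Jordan domain in $\Pi$. By a \emph{crosscut} we mean a simple arc from a point $(\nu,0)$, with $\nu>0$, to a point of $\Gamma$, whose other points lie in this domain. The Jordan curve theorem gives two facts.
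\begin{enumerate}[label=(\alph*)]
\item Of two disjoint crosscuts, the one starting further to the right ends later along $\Gamma$.
\item If $\gamma$ is $\Lambda$-positive, a path in $\{\theta<\Lambda\}\setminus\Gamma$ starting at $(\nu,0)$, with $\nu>0$, stays in $\{\theta>-\Lambda\}$.
\end{enumerate}
For (b), follow $\Gamma$ up to its first point with $\theta=\Lambda$, or take all of $\Gamma$ if there is none. In $\{\theta<\Lambda\}$, this arc separates $(\nu,0)$ from the connected set $\{\theta\le-\Lambda\}$.

For $t\in[b+\delta,c]$ and $\nu>0$, let $\sigma_{t,\nu}(r)$ be the position at time $b$ of the solution which is at $(\nu,r)$ at time $t$. Here $r$ ranges over the maximal interval $[0,r^*[$ on which this makes sense. The curve $\sigma_{t,\nu}$ is simple, starts at $(\nu,0)$ and lies in $\{\theta\le\nu+C_0\}$. As $r\to r^*$, its projection leaves every compact subset of the reduced domain $\UU(b,t)$. By Lemma~\ref{proper}, its $\theta$-coordinate tends to $-\infty$.

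We call a pair $(t,\mu)$, with $\mu>0$, \emph{good} if no curve $\sigma_{t,\nu}$ with $\nu\ge\mu$ has its first intersection with $\Gamma$ on $\Gamma_0$. A good pair stays good when $\mu$ is increased. The pair $(b+\delta,3\pi)$ is good, because at time $b+\delta$ the image of $\Gamma_0$ lies in $\{\theta\le2\pi\}$.

\smallskip
\noindent\textbf{Step 3. A short crosscut.}
Let $n\ge n_0$, let $\gamma$ be $\Lambda_n$-positive, and let $(t,\mu)$ be good, with $\mu\le\frac34\Lambda_n$. For $\nu\in[\mu,\mu+2\pi]$, the curve $\sigma_{t,\nu}$ lies in $\{\theta<\Lambda_n\}$. By (b), it must meet $\Gamma$, say for the first time at $r=l(\nu)$, and until then it stays in $\{\theta>-\Lambda_n\}$. Hence the solutions starting on the crosscut $\sigma_{t,\nu}([0,l(\nu)])$ sweep at most $2\Lambda_n$ on $[b,t]$.

We claim that, for one of these $\nu$, the point $(\nu,l(\nu))$ projects into $D_n$. If not, since $D_n$ is star-shaped, every nonzero solution which is in $D_n$ at time $t$ exists on $[b,t]$ and sweeps at most $2\Lambda_n$. Lemma~\ref{twist} then gives
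\[
\frac{\Lambda_n}2\le(t-b)\,\frac{\omega_n}2\le\frac{\Lambda_n}\pi+1,
\]
which is false. We have thus found a crosscut $\sigma$ which ends on $\Gamma\setminus\Gamma_0$, and whose image at time $t$ is a vertical segment over $D_n$, with $\theta\le\mu+2\pi$.

\smallskip
\noindent\textbf{Step 4. Advancing in time.}
In the situation of Step~3, put $t'=\min\{t+\tau_n,c\}$. By $(*)$, the image of $\sigma$ at time $t'$ exists and lies in $\{\theta\le\mu+4\pi\}$. So $\sigma$ is disjoint from every $\sigma_{t',\nu}$ with $\nu\ge\mu+5\pi$. By (a), such a curve can first meet $\Gamma$ only beyond the end of $\sigma$. Therefore $(t',\mu+5\pi)$ is good.

Start from $(b+\delta,3\pi)$ and go through the indices $n$ occurring in \eqref{sum} in increasing order. For each of them, first raise $\mu$ to $\Lambda_n/2$, and then repeat the above operation
\[
k_n=\lfloor\Lambda_n/(20\pi)\rfloor\ge\Lambda_n/100
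\]
times. This is legitimate, since throughout this stage $\mu\le\frac34\Lambda_n\le\frac12\Lambda_{n+1}$. By \eqref{sum} we have $\sum k_n\tau_n\ge c-b$. We therefore end with a good pair $(c,\mu)$, where $\mu\le\frac34\Lambda_n$ for the last index $n$.

A final application of Step~3 gives a crosscut $\sigma$ ending on $\Gamma\setminus\Gamma_0$, whose solutions exist on $[b,c]$ and sweep at most $2\Lambda_N$. Its projection is connected and contains the origin, which corresponds to $\bar z(b)$. Hence its endpoint on $\gamma$ belongs to $\mathcal K_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-int}]
We apply Proposition~\ref{survive} to $z_+$ and, through Remark~\ref{reverse}, to $z_-$, with the same $R$, $\delta$ and $n_0$. By $(H_3)$(iii), there is $N$ such that
\[
\sum_{n=n_0}^N\Lambda_n\tau_n\ge100\,(c-a).
\]
Let $\mathcal K^+\subset\UU_{z_+}(b,c)$ and $\mathcal K^-\subset\UU_{z_-}(b,a)$ be the corresponding compact sets. For any $R$-ray, either the indices for which it is positive contribute at least $100(c-b)$ to this sum, or those for which it is negative contribute at least $100(b-a)$. So every $R$-ray meets $\mathcal K^+\cup\mathcal K^-$.

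Assume that the two domains are disjoint. By Lemma~\ref{jordan}, they contain closed Jordan domains $\Delta^\pm\supset\mathcal K^\pm\cup\{z_\pm(b)\}$. The connected set $B_R$ meets both of these disjoint compact sets, so it contains a point lying in neither. The open set $\R^2\setminus(\Delta^+\cup\Delta^-)$ is connected, hence it contains a simple polygonal line from that point to infinity. The part of this line which begins at its last point on $\partial B_R$ is an $R$-ray avoiding $\mathcal K^+\cup\mathcal K^-$, a contradiction.
\end{proof}

\section{Periodic and two-point problems}\label{s4}

\begin{theorem}\label{T-per}
Let $H$ be $T$-periodic in $t$ and satisfy $(H_1)$--$(H_3)$ on every compact interval. Then \eqref{HS} has a $T$-periodic solution $z_*$. Moreover, there is $m_*$ such that, for all integers $k\ge1$ and $m\ge m_*k$, there are two $kT$-periodic solutions $z$ for which $z-z_*$ sweeps the angle $2\pi m$ on $[0,kT]$. Their sup norms tend to infinity with $m/k$.
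\end{theorem}

The degree argument in Step~1 below is a variant of Gidoni's \cite{Gi}. Step~2 follows the strategy of \cite{Ja,Ha,FS}.

\begin{proof}
\textbf{Step 1. The first solution.}
By Corollary~\ref{global} there is a solution $\bar z$ on $[0,T]$. Let $\mathcal P$ be the Poincar\'e map and $A=\UU_{\bar z}(0,T)$. By periodicity, $\mathcal P(A)=\UU_{\bar z(\cdot+T)}(0,-T)$. Theorem~\ref{T-int} thus provides $\zeta_0\in A$ such that $\zeta_1=\mathcal P(\zeta_0)\in A$. We may assume $\zeta_0\ne\zeta_1$, and we join these points by a simple polygonal arc $\Sigma\subset A$.

Let $\Theta$ be the function of Lemma~\ref{proper} relative to the solution starting at $\zeta_0$. It is a determination of the angle from $\zeta-\zeta_0$ to $\mathcal P(\zeta)-\zeta_1$. Outside $\Sigma$, the angle from $\zeta-\zeta_1$ to $\zeta-\zeta_0$ has a bounded continuous determination, obtained by summing the angles subtended by the edges of $\Sigma$. Adding it to $\Theta$, we get on $A\setminus\Sigma$ a continuous determination $\Xi(\zeta)$ of the angle from $\zeta-\zeta_1$ to $\mathcal P(\zeta)-\zeta_1$.

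The function $\Xi$ is bounded near $\Sigma$. Let $M$ be an odd multiple of $\pi$ exceeding such a bound, and put
\[
\Omega=\Sigma\cup\{\zeta\in A\setminus\Sigma:\Xi(\zeta)<M\}.
\]
This set is open and contains $\zeta_1$. By Lemma~\ref{proper}, its closure is a compact subset of $A$. On $\partial\Omega$ we have $\Xi=M$, so that $\zeta-\mathcal P(\zeta)$ is a positive multiple of $\zeta-\zeta_1$. Hence $\deg(\mathrm{Id}-\mathcal P,\Omega,0)=1$, and $\mathcal P$ has a fixed point. Let $z_*$ be the corresponding solution.

\smallskip
\noindent\textbf{Step 2. Multiplicity.}
The system centered at $z_*$ is $T$-periodic. Choose $C>0$ such that $|\dot\theta|\le C$ in $B_1$ and $\dot\theta\ge-C$ everywhere, and an integer $m_*>CT/(2\pi)$. Let $m\ge m_*k$. The solutions starting on a small circle around the origin sweep less than $2\pi m$ on $[0,kT]$.

By $(H_1)$ there are a large $R_1$ and a function $\eta$ such that $\dot\theta\ge\eta(\theta)$ outside $B_{R_1}$, and such that this inequality on $[0,kT]$ forces an angle greater than $2\pi m$. By $(H_2)$ there is $R_2>R_1$ such that crossing the annulus $\{R_1\le|w|\le R_2\}$ requires an angle greater than $2\pi m+CkT$.

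Multiply the Hamiltonian by a smooth compactly supported function equal to $1$ on $B_{R_2+1}$. Then add a smooth radially nondecreasing function which vanishes on $B_{R_2}$ and has gradient $Lw$ outside $B_{R_2+1}$. If the constant $L$ is large, the inequality $\dot\theta\ge\eta(\theta)$ still holds outside $B_{R_1}$. All solutions of the new system are global. Those which are outside $B_{R_2}$ at some time in $[0,kT]$ sweep more than $2\pi m$ on that interval, because they either stay outside $B_{R_1}$ or cross the annulus.

We use the Poincar\'e--Birkhoff theorem in the following form \cite{Re,FU}. Consider a $kT$-periodic planar Hamiltonian system with unique global solutions and an equilibrium at the origin. Suppose that, on $[0,kT]$, the solutions starting on one circle centered at the origin sweep less than $2\pi m$, and those starting on a larger one sweep more. Then there are two $kT$-periodic solutions sweeping exactly $2\pi m$.

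In our case these two solutions stay in $B_{R_2}$, so they correspond to solutions $z$ of \eqref{HS}. The angle between $w$ and $z-z_*$ considered in the proof of Lemma~\ref{proper} is periodic, so $z-z_*$ sweeps $2\pi m$ as well. The last assertion holds because $\dot\theta$ is bounded on bounded sets.
\end{proof}

\begin{theorem}\label{T-SL}
Assume $(H_1)$--$(H_3)$ on $[b,c]$, and let $L_b,L_c$ be any two straight lines in the plane. Then \eqref{HS} has an unbounded sequence of solutions with $z(b)\in L_b$ and $z(c)\in L_c$.
\end{theorem}

\begin{proof}
For large $R$, each of the two lines contains an $R$-ray with $|\theta_\gamma|<\pi$. Such a ray is both $\Lambda$-positive and $\Lambda$-negative for all $\Lambda\ge\pi$. By Corollary~\ref{global} and the backward form of Proposition~\ref{survive}, there is a solution $\bar z$ on $[b,c]$ with $\bar z(c)\in L_c$.

Now run the proof of Proposition~\ref{survive} with this $\bar z$ and a ray $\gamma\subset L_b$. It ends with a crosscut $\sigma$, whose solutions exist on $[b,c]$, and whose endpoint is on $\Gamma\setminus\Gamma_0$. Take a half-line of $L_c$ issuing from $\bar z(c)$. Its image under $\psi_{\bar z(c)}^{-1}$ lifts to a curve in $\Pi$ which starts on $\partial\Pi$ and along which $\theta$ is bounded. For every large integer $j$, the translate of this curve by $2\pi j$ lies to the right of the image of $\sigma$ at time $c$.

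Pull back the maximal initial part of this translate to time $b$. By Lemma~\ref{proper}, its $\theta$-coordinate tends to $-\infty$, so it meets $\Gamma\subset\{|\theta|<\pi\}$. By (a), the first intersection is beyond the end of $\sigma$, hence on the lift of $\gamma$. The corresponding solution starts outside $B_R$, so it also solves the centered system. It gives a solution of \eqref{HS} from $L_b$ to $L_c$. The centered solution sweeps the angle $2\pi j+O(1)$, so its sup norm tends to infinity with $j$.
\end{proof}

\section{A sharp growth condition for superquadratic Hamiltonians}\label{s5}

\begin{proof}[Proof of Theorem~\ref{T-Ham}]
\textbf{Step 1. Existence for $\alpha\le1$.}
For large $r$, \eqref{growth} gives
\[
c_1r^{p-1}\le\dot\theta\le c_2r^{p-1}\log r,\qquad|\dot r|\le c_2r^p\log r .
\]
Thus $(H_1)$ holds, and $(H_2)$ follows from $|d(\log\log r)/d\theta|\le c_2/c_1$. Let $D_n=\overline B_{r_n}$, where $r_n^{p-1}=2^n$ and $n$ is large. Integrating \eqref{growth} along radii, we see that $(H_3)$(i) holds with $\omega_n$ a constant multiple of $2^n$. A turn with an endpoint in $D_n$ either stays in $B_{2r_n}$, where $\dot\theta\le Cn2^n$, or crosses the annulus $\{r_n\le r\le2r_n\}$, where $|\dot r|\le Cn2^nr_n$. We may therefore take $\tau_n=1/(Cn2^n)$. Then $\sum\omega_n\tau_n$ is a multiple of the harmonic series, and Theorem~\ref{T-per} applies.

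\smallskip
\noindent\textbf{Step 2. A flow with no solution on $[-1,1]$.}
Let $\alpha>1$. Choose a smooth $F$, compactly supported in $]-1,1[$, such that $f=F'$ satisfies $|f|\le1$ and $f(0)<0$. For a small $d>0$, the disc $\overline B_{3d}$ lies strictly above the graph of $f$ and strictly below that of $-f$. Let $\beta$ be smooth and nondecreasing, with $\beta(t)=\sgn t$ for $|t|\ge1/2$. For $|t|<1$ put
\[
S(t)=\exp\bigl((1-t^2)^{-1/(\alpha-1)}\bigr),\qquad
W(t,x)=\beta(t)S(t)^2F(x/S(t)).
\]
Notice that $\kappa:=|\dot S|/S\le C(\log S)^\alpha$.

Let $\chi(t,\zeta)$ be smooth, zero for $|\zeta|\ge3$, and equal to $1$ for $2d\le|\zeta|\le2$. We also require that $\chi=1$ on $B_2$ when $|t|\le1/2$, and that $\chi$ be independent of $t$ and vanish on $B_d$ when $|t|\ge3/4$. Consider the Hamiltonian
\[
K(t,z)=-\chi(t,z/S(t))\,\partial_tW(t,x).
\]
Near the moving graph $y=\partial_xW(t,x)=\beta Sf(x/S)$ we have $K=-\partial_tW$, that is, $\dot x=0$ and $\dot y=\partial_t\partial_xW$. So the graph is carried by the flow of $K$, and a solution on $]-1,1[$ stays weakly on one side of it. If it is below, then $|z(t)|\ge3dS(t)\to+\infty$ as $t\to1$. If it is above, the same happens as $t\to-1$.

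\smallskip
\noindent\textbf{Step 3. Adding a rotation.}
Let $\omega(r)$ be smooth, positive, constant near $0$ and equal to $r^{p-1}$ for $r\ge1$. Let $\Phi(s)$ be smooth, nondecreasing, zero near $0$, constant near $+\infty$ and equal to $s^{p-1}$ on $[1/4,2/d]$. For a constant $L>0$, let $\mathcal R_t$ be the area-preserving map which adds to $\theta$ the angle
\[
\vartheta(t,r)=\omega(r)\bigl[t+L\beta(t)\Phi(S(t)/r)\bigr],
\]
and define
\[
H(t,z)=\int_0^{|z|}r\,\partial_t\vartheta(t,r)\,dr+K(t,\mathcal R_t^{-1}z),\qquad|t|<1 .
\]
The solutions for $H$ are the images under $\mathcal R_t$ of those for $K$. On each bounded set, $H$ equals $H_0(z)=\int_0^{|z|}r\omega(r)\,dr$ when $|t|$ is close to $1$. Setting $H=H_0$ for $1\le|t|\le2$, we obtain a smooth $4$-periodic Hamiltonian with no solution on $[-1,1]$. The period is changed to $T$ by rescaling time.

It remains to check \eqref{growth}. For $|t|\le t_0<1$ we have $\nabla_zH=\nabla H_0$ outside a fixed ball, so we only need to consider $|t|$ close to $1$. Then, for large $r$ and $s=S/r$,
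\[
\partial_t\vartheta=r^{p-1}\bigl(1+L\kappa\,s\Phi'(s)\bigr).
\]
The last term vanishes unless $r$ is comparable to $S$, so the radial part of $H$ satisfies \eqref{growth}.

The other part of $H$ is supported in $\{dS\le r\le3S\}$. There $\vartheta=tr^{p-1}\pm LS^{p-1}$, so that $|D\mathcal R_t^{-1}|\le Cr^{p-1}$, while $|\nabla_zK|\le C\kappa S$. The gradient of this part is therefore at most $C\kappa r^p$, with $C$ independent of $L$. On the same annulus $s\Phi'(s)\ge(p-1)3^{1-p}$. Hence, if $L$ is large, $\langle\nabla_zH,z\rangle\ge r^{p+1}$, and both inequalities in \eqref{growth} hold.
\end{proof}

\section{The superlinear second order equation}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T-scalar}]
Equation \eqref{eq} is system \eqref{HS} with $H=\frac12y^2+\int_0^xg(t,s)\,ds$. We will verify $(H_1)$--$(H_3)$ on an arbitrary compact interval $I$. The conclusion then follows from Theorems~\ref{T-per} and~\ref{T-SL}, because the difference of two distinct solutions crosses the $y$-axis transversally and clockwise.

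\smallskip
\noindent\textbf{Step 1. Conditions $(H_1)$ and $(H_2)$.}
For every $A\ge1$, \eqref{super} gives $xg(t,x)\ge Ax^2-C_A$. So, for large $r$,
\[
\dot\theta\ge\eta(\theta):=\tfrac12(\cos^2\theta+A\sin^2\theta).
\]
Since $\int_0^{2\pi}d\theta/\eta=4\pi/\sqrt A$, condition $(H_1)$ holds. Next, put
\[
\overline g(x)=1+\max_{t\in I}|g(t,x)|,\qquad
\underline g(x)=\min_{t\in I}\bigl(g(t,x)\sgn x\bigr),
\]
and let $\overline G(x)=\sgn x\int_0^x\overline g$ and $\underline G(x)=\sgn x\int_0^x\underline g$. Both functions grow faster than $x^2$. Along a solution arc contained in a closed quadrant, $x$ is monotone. Labelling its endpoints so that $|x_1|\le|x_2|$, we get
\begin{equation}\label{quad}
\underline G(x_2)-\underline G(x_1)\le\tfrac12(y_1^2-y_2^2)\le\overline G(x_2)-\overline G(x_1).
\end{equation}
These are the usual estimates behind the guiding curves of \cite{FFS}. They show that a bound on either endpoint gives a bound on the other. An arc outside $B_{R_0}$ sweeping at most $M$ consists of at most $2M/\pi+2$ such pieces, and $(H_2)$ follows.

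\smallskip
\noindent\textbf{Step 2. Condition $(H_3)$ under $(G_1)$.}
There is $c_0\in\,]0,1[$ such that $\underline g\ge c_0\overline g$ for large $|x|$. Hence the left-hand side of \eqref{quad} is at least $c_0(\overline G(x_2)-\overline G(x_1))-C$. It follows that the function
\[
e(x,y)=\tfrac12y^2+\overline G(x)+1
\]
satisfies $e(x_1,y_1)\le e(x_2,y_2)\le c_0^{-1}(1+C)\,e(x_1,y_1)$. So there is $L\ge2$ such that $e$ varies at most by the factor $L$ along a turn outside $B_{R_0}$. We take $R_0$ so large that $e\ge2$ outside $B_{R_0}$.

Let $\ell(E)$ be the length of the interval $\{\overline G\le E\}$. The function $\nu(E)=\sqrt E/\ell(E)$ is continuous for $E>0$ and tends to $+\infty$ with $E$. For large $n$, let $E_n$ be the least $E\ge1/L$ with $\nu(E)=2^n$. Then $E_n\to+\infty$. Consider the rectangle
\[
D_n=\{\overline G(x)\le E_n,\ y^2\le2E_n\}.
\]
On its boundary, $H\ge c_0E_n-C\ge c_0E_n/2$, while $|D_n|=2\sqrt{2E_n}\,\ell(E_n)$. We can thus take $\omega_n=c_02^n/6$.

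Consider a turn outside $B_{R_0}$ with an endpoint in $D_n$, and write the value of $e$ at that point as $2LE$. Then $1/L\le E\le E_n$. The turn meets both halves of the $x$-axis, at points where $\overline G=e-1\ge e/2\ge E$. So $x$ covers a distance at least $\ell(E)$, with speed at most $2L\sqrt E$. This takes a time at least
\[
\frac1{2L\nu(E)}\ge\frac1{2L\,2^n}=:\tau_n .
\]
The product $\omega_n\tau_n$ is constant, and $(H_3)$ holds.

\smallskip
\noindent\textbf{Step 3. Condition $(H_3)$ under $(G_2)$.}
Take $R_0\ge1$. For large $n$, define $r_n$ by $r_n^{p-1}=4^n$, and let
\[
D_n=[-r_n,r_n]\times[-2^nr_n,2^nr_n].
\]
On $\partial D_n$, the Hamiltonian is bounded below by a positive multiple of $4^nr_n^2$, so $\omega_n$ can be taken to be a constant multiple of $2^n$.

Consider a turn outside $B_{R_0}$ which starts in $D_n$; a turn ending there is treated by reversing time. By the first inequality in \eqref{quad}, we have $|x|\le Cr_n$ up to the first zero of $x$. By the second, the speed $v$ at this zero is at most $Cn2^nr_n$. The turn contains the whole next quadrant arc, which ends at a point $(\xi,0)$ with $|\xi|\ge1$. Along this arc, \eqref{quad} gives
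\[
y^2\le\min\{v^2+C,\,2\overline G(\xi)\}.
\]
Using the first bound if $|\xi|\ge r_n$ and the second otherwise, we find $|y|\le Cn2^n|\xi|$. The arc therefore lasts at least $\tau_n=1/(Cn2^n)$, and $\sum\omega_n\tau_n=+\infty$. This completes the proof.
\end{proof}

\begin{remark}
Under the assumptions of Theorem~\ref{T-scalar}, the damped equation $\ddot x+c\dot x+g(t,x)=0$ has at least one $T$-periodic solution for every $c\in\R$. Indeed, in the time $s=\int_0^te^{-cu}\,du$ it becomes $x''+e^{2ct}g(t,x)=0$, which satisfies $(H_1)$--$(H_3)$ on compact intervals by the above proof. The change $x'=e^{ct}\dot x$ preserves the quadrants. So Lemma~\ref{proper}, Theorem~\ref{T-int} and Corollary~\ref{global} carry over to the damped equation, and Step~1 in the proof of Theorem~\ref{T-per} uses nothing else.
\hfill$\lhd$
\end{remark}

\begin{remark}
Frequencies for \eqref{eq} scale like the square root of $g/x$, so the exponent $2$ in $(G_2)$ corresponds to the sharp exponent $\alpha=1$ of Theorem~\ref{T-Ham}. The example of Section~\ref{s5} is not of the form \eqref{eq}, however, and we have not proved that this exponent is optimal for the scalar equation.
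\hfill$\lhd$
\end{remark}

\end{document}
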